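\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\cH{{\mathcal H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{const}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Coloring hypergraphs without a Berge tree,\\ exact bounds in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s_r(T)$ be the largest strong chromatic number of an $r$-uniform hypergraph containing no Berge copy of the tree $T$. Wang, Duan, Gerbner and Hama Karim studied this function and its analogue for weak colorings. For paths they found a tight bound when $r=3$ and an asymptotically tight one when $r=4$.

We prove that if $T$ has $k$ edges and maximum degree $\Delta$, and $k\geq (10r)^{11}\Delta^{10}$, then $s_r(T)=k$ and the largest weak chromatic number is $\lceil k/(r-1)\rceil$. We also show that $s_r(T)=\Theta(k+r\sqrt k+r\Delta)$, with absolute constants, for all $r$ and all trees with at least two edges.

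\medskip\noindent
{\bf Mathematics Subject Classification:} 05C65, 05C15, 05C05, 05C35.\\
{\bf Keywords:} Berge trees, Berge paths, strong chromatic number, shadows.
\end{abstract}

\section{Definitions, Berge trees and colorings}

A hypergraph $\cH$ is a family of subsets, called {\em hyperedges}, of a finite nonempty set $V(\cH)$. It has {\em rank at most $r$} if no hyperedge has more than $r$ vertices, and it is an {\em $r$-graph} if each has exactly $r$. Throughout, $r\geq 2$. The {\em shadow} $\partial\cH$ is the graph on $V(\cH)$ in which two vertices are adjacent when some hyperedge contains both.

\begin{definition}
A {\bf Berge copy} of a graph $F$ in $\cH$ consists of an injection $\varphi:V(F)\to V(\cH)$ and an assignment of distinct hyperedges to the edges of $F$, such that the hyperedge assigned to $xy$ contains $\varphi(x)$ and $\varphi(y)$. We also call this an {\bf embedding} of $F$.
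\end{definition}

\begin{definition}
A vertex coloring of an $r$-graph is {\bf strong} if the vertices of each hyperedge have pairwise different colors, and {\bf weak} if no hyperedge is monochromatic. The least numbers of colors in such colorings are the {\bf strong} and the {\bf weak chromatic number}.
\end{definition}

So the strong chromatic number of $\cH$ is $\chi(\partial\cH)$. For a vertex $x$ of a rooted tree $T$, we write $T_x$ for the subtree formed by $x$ and its descendants.

\section{Graphs without a given tree}\label{sec:graphs}

The following fact is folklore.

\begin{prop}\label{prop:graph}
A graph of minimum degree at least $k$ contains every tree with $k$ edges.
\end{prop}

To see this, embed the tree one leaf at a time. The image of the current parent has at most $k-1$ occupied neighbors, so it has a free one. It follows that a graph avoiding some tree with $k$ edges is $(k-1)$-degenerate, and hence $k$-colorable. The graph $K_k$ shows that $k$ colors may be needed.

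This argument has nothing to spare: in the last step there may be just one free neighbor. In the shadow of a hypergraph, all the hyperedges leading to that neighbor may be in use already.

\section{Main result: Hypergraphs with no Berge $T$}\label{sec:main}

Let $s_r(F)$ and $w_r(F)$ be the suprema of the strong and of the weak chromatic numbers of $r$-graphs with no Berge copy of $F$. Wang, Duan, Gerbner and Hama Karim~\cite{WDGK} raised the problem of finding these numbers. They characterized the graphs $F$ for which they are finite, and their argument for an arbitrary tree with $k$ edges gives an upper bound of order $k^{r-1}$ for fixed $r$. They proved sharper results for particular trees. For paths they obtained a tight bound when $r=3$ and an asymptotically tight bound when $r=4$.

We determine both numbers, in every uniformity, for all long paths and for all large trees whose maximum degree is at most a small power of their size.

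\begin{thm}\label{thm:exact}
Let $T$ be a tree with $k$ edges and maximum degree $\Delta\geq 2$. If $k\geq (10r)^{11}\Delta^{10}$, then
\[
s_r(T)=k\qquad\text{and}\qquad w_r(T)=\left\lceil \frac{k}{r-1}\right\rceil .
\]
\end{thm}

Some relation between $k$, $r$ and $\Delta$ is needed for the first equality. The next theorem gives the order of $s_r(T)$ for all values of these parameters.

\begin{thm}\label{thm:order}
Let $T$ be a tree with $k\geq 2$ edges and maximum degree $\Delta$. Then
\[
\frac17\left(k+r\sqrt k+r\Delta\right)\leq s_r(T)\leq 33\left(k+r\sqrt k+r\Delta\right).
\]
\end{thm}

Both upper bounds come from a hypergraph version of Proposition~\ref{prop:graph}.

\begin{thm}\label{thm:degree}
Let $T$ be a tree with $k$ edges and maximum degree $\Delta\geq 2$, and let $\cH$ have rank at most $r$. Each of the following conditions implies that $\cH$ contains a Berge copy of $T$:
\begin{itemize}
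\item[\rm (a)] $\delta(\partial\cH)\geq \max\{2k,\ 8r\Delta,\ 33r\sqrt k\}$;
\item[\rm (b)] $\delta(\partial\cH)\geq k$ and $k\geq (10r)^{11}\Delta^{10}$.
\end{itemize}
\end{thm}

When the shadow is complete, part (b) follows from known results on rainbow subgraphs of edge-colored complete graphs, due to Albert, Frieze and Reed~\cite{AFR} for paths and to B\"ottcher, Kohayakawa and Procacci~\cite{BKP} in general. In Theorem~\ref{thm:degree} the number of vertices is unrestricted and the shadow may be sparse. The different problem of how many hyperedges force a Berge path or tree is treated in~\cite{GKL,GSTZ}.

We do not reach the whole range in which $s_r(T)=k$ could hold. We {\em conjecture} that it holds whenever $k\geq C(r^2+r\Delta)$, for an absolute constant $C$. By Theorem~\ref{thm:order}, this would be best possible apart from the value of $C$. For weak colorings and paths no restriction is needed.

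\begin{prop}\label{prop:path}
If $P$ is the path with $k\geq 2$ edges, then $w_r(P)=\max\{2,\lceil k/(r-1)\rceil\}$.
\end{prop}

{\em Outline.}
Section~\ref{sec:const} contains the lower bounds. Section~\ref{sec:arcs} describes a greedy embedding in which the used hyperedges never pile up at one vertex. Section~\ref{sec:trees} locates the parts of a tree that are easy to move after they have been embedded. The upper bounds are proved in Section~\ref{sec:proofs}.

\section{Constructions}\label{sec:const}

Let $T$ have $k\geq 2$ edges and maximum degree $\Delta$.

\begin{const}\label{const:clique}
If $k\geq r$, take the complete $r$-graph on $k$ vertices. If $k<r$, take a single hyperedge.
\end{const}

The first hypergraph has too few vertices for a Berge $T$, and the second has too few hyperedges. Hence
\begin{equation}\label{eq:lower1}
s_r(T)\geq k,\qquad w_r(T)\geq \max\left\{2,\left\lceil \frac{k}{r-1}\right\rceil\right\}.
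\end{equation}
The first also shows that the degree bound in Theorem~\ref{thm:degree}(b) cannot be lowered.

\begin{const}\label{const:blowup}
Let $q\geq 2$ and let $V_1,\dots,V_q$ be disjoint sets of size $\lfloor r/2\rfloor$. For all $i<j$ take the hyperedge $V_i\cup V_j$, enlarged by a new vertex if $r$ is odd.
\end{const}

The shadow contains a clique on $q\lfloor r/2\rfloor\geq qr/3$ vertices. If $q=\Delta$, then no vertex lies in $\Delta$ hyperedges. If $q=\lceil\sqrt k\rceil$, then there are only $\binom q2\leq (q-1)^2<k$ hyperedges. In both cases there is no Berge $T$, so
\begin{equation}\label{eq:lower2}
s_r(T)\geq \frac r3\max\{\Delta,\sqrt k\}.
\end{equation}
Inequalities~\eqref{eq:lower1} and~\eqref{eq:lower2} give all the lower bounds of Section~\ref{sec:main}.

\section{Labelled arcs, greedy runs}\label{sec:arcs}

Let $\cH$ have rank at most $r$, and let $d\leq\delta(\partial\cH)$ be a positive integer. For each vertex $v$ fix a set $N(v)$ of exactly $d$ neighbors in $\partial\cH$. For each $w\in N(v)$ fix a hyperedge $h(v,w)$ containing $v$ and $w$. We call $(v,w)$ an {\em arc} with {\em tail} $v$, {\em head} $w$ and {\em label} $h(v,w)$. No symmetry is assumed. Let $L(v)$ be the set of labels of the arcs with tail $v$.

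\begin{definition}
The {\bf load} $\ell_X(v)$ of a set $X$ of hyperedges at a vertex $v$ is the number of arcs with tail $v$ and label in $X$.
\end{definition}

A hyperedge labels at most $r$ arcs with a given tail, and at most $r^2$ arcs altogether. Thus
\begin{equation}\label{eq:load}
\ell_X(v)\leq r|X|\qquad\text{and}\qquad \sum_v\ell_X(v)\leq r^2|X|.
\end{equation}

In the rest of this section $d=k$, the tree $T$ has $k$ edges and maximum degree $\Delta$, and $D$ is a real number with
\begin{equation}\label{eq:D}
D\geq 4r,\qquad D^3\geq 8k^2r^5\Delta.
\end{equation}
Say that $v$ is {\em close} to $g$ if $\ell_{L(g)}(v)>D^2/(2kr^2)$. Since $|L(g)|\leq k$, by~\eqref{eq:load} at most $2k^2r^4/D^2$ vertices are close to a given $g$.

\begin{definition}\label{def:run}
Suppose that a subtree of $T$ is embedded, using a set $Y$ of hyperedges. A {\bf run} extends this embedding by one leaf at a time. Let $X$ be the set of hyperedges that the run has added so far. An arc $(v,w)$ is {\bf blocked} if

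${}$\quad --- $h(v,w)\in X\cup Y$, or

${}$\quad --- $h(v,w)\in L(g)$ for some $g$ such that $\ell_X(g)\geq D/2$ and $v$ is not close to $g$.

\noindent
To add a leaf at the tree vertex whose image is $v$, the run takes an unblocked arc $(v,w)$ with unoccupied head, maps the leaf to $w$, and assigns $h(v,w)$ to the new edge.
\end{definition}

\begin{lem}\label{lem:run}
Suppose $\ell_Y(v)\leq 2D$ for all $v$. Then at every moment of a run, every vertex $v$ satisfies $\ell_X(v)\leq D$ and is the tail of at most $4D$ blocked arcs.
\end{lem}

\begin{proof}
Fix $g$. When $\ell_X(g)$ first reaches $D/2$, it is at most $D/2+r$. From then on it grows only if the run takes an arc whose tail is close to $g$. Each vertex is the tail of at most $\Delta$ of the arcs taken, and each of these adds at most $r$. By~\eqref{eq:D},
\[
\ell_X(g)\leq \frac D2+r+\frac{2k^2r^4}{D^2}\,\Delta r\leq D .
\]
So at most $3D$ arcs with tail $v$ are blocked for the first reason. As $|X|\leq k$, at most $2kr^2/D$ vertices $g$ have $\ell_X(g)\geq D/2$. Each of them blocks at most $D^2/(2kr^2)$ arcs with tail $v$, so at most $D$ such arcs are blocked for the second reason.
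\end{proof}

\section{Movable parts of a tree}\label{sec:trees}

\begin{lem}\label{lem:slots}
Let $R$ be a tree on $n\geq 2$ vertices, and let $V(R)$ be partitioned into classes of size at most $r$. Call a vertex {\bf suitable} if it is a leaf, or if it has degree $2$ and its neighbors lie in different classes. Then at least $n/(2r)$ vertices are suitable.
\end{lem}

\begin{proof}
For each unsuitable vertex of degree $2$, join its two neighbors by an auxiliary edge. A cycle of auxiliary edges, or a pair of parallel ones, would give a cycle in $R$. So the auxiliary edges form a forest. Each of them lies inside a class, and there are at least $n/r$ classes, so there are at most $n-n/r$ of them. Hence at least $n/r$ vertices are suitable or have degree at least $3$. A tree has fewer vertices of degree at least $3$ than leaves, and leaves are suitable.
\end{proof}

\begin{lem}\label{lem:pieces}
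Let $R$ be a rooted tree with at most $k$ vertices and maximum degree at most $\Delta$, and let $t\geq 1$. For all but at most $2k/t$ non-root vertices $x$ there is a subtree $Q_x$ with at most $2\Delta t$ vertices such that either $Q_x=R_x$, or $Q_x=R_x-R_{x''}$ for a grandchild $x''$ of $x$.
\end{lem}

\begin{proof}
Call $y$ {\em big} if $R_y$ has more than $t$ vertices, and a {\em fork} if it has at least two big children. The subtrees of the big vertices with no big child are disjoint. So there are at most $k/t$ such vertices, and therefore at most $k/t$ forks. Discard the forks and their parents.

A remaining non-root vertex $x$ has at most one big child $x'$, and $x'$ has at most one big child $x''$. Let $Q_x=R_x-R_{x''}$ if $x''$ exists, and $Q_x=R_x$ otherwise. Apart from $x$ and $x'$, the tree $Q_x$ consists of at most $2(\Delta-1)$ subtrees with at most $t$ vertices each.
\end{proof}

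\section{Proofs of the main results}\label{sec:proofs}

We first derive Theorems~\ref{thm:exact} and~\ref{thm:order} from Theorem~\ref{thm:degree} and dispose of Proposition~\ref{prop:path}. The remaining subsections prove Theorem~\ref{thm:degree}.

\subsection{Proofs of the coloring bounds}

Let $\cH$ be an $r$-graph with no Berge $T$. For Theorem~\ref{thm:exact} put $d=k$, and for Theorem~\ref{thm:order} put
\[
d=\left\lceil\max\{2k,\ 8r\Delta,\ 33r\sqrt k\}\right\rceil\leq 33\left(k+r\sqrt k+r\Delta\right).
\]
For nonempty $S\subseteq V(\cH)$, the hypergraph $\{e\cap S:e\in\cH\}$ on $S$ has rank at most $r$ and shadow $(\partial\cH)[S]$. It has no Berge $T$, because distinct sets $e\cap S$ come from distinct hyperedges. By Theorem~\ref{thm:degree}, $(\partial\cH)[S]$ has a vertex of degree less than $d$.

So $V(\cH)$ can be ordered in such a way that each vertex has at most $d-1$ earlier neighbors in the shadow. Coloring greedily in this order gives a strong coloring with $d$ colors. In a greedy weak coloring, a color is unavailable at $v$ only if it appears on $r-1$ earlier neighbors of $v$. Hence $\lfloor (d-1)/(r-1)\rfloor+1=\lceil d/(r-1)\rceil$ colors suffice. This proves Theorems~\ref{thm:exact} and~\ref{thm:order}. \qed

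\medskip
{\em Proof of Proposition~\ref{prop:path}.}
We color by depth in a depth-first search, a familiar device for graphs (see, e.g., Tuza~\cite{Tuza}). Let $\cH$ be an $r$-graph with no Berge $P$, and put $q=\max\{2,\lceil k/(r-1)\rceil\}$.

Maintain a Berge path. If a hyperedge not on the path contains the last vertex of the path and an unvisited vertex, extend the path to that vertex. Otherwise delete the last vertex, together with the hyperedge leading to it. When the path is empty, restart at an unvisited vertex. The {\em depth} of a vertex is its position on the path, a number in $\{1,\dots,k\}$. Color each vertex by its depth modulo $q$.

Consider a hyperedge $e$ just before the first of its vertices is deleted. If $e$ is on the path, then it contains two vertices of consecutive depths. If not, then all its vertices have been visited, so they all lie on the path and have $r$ different depths. Each residue class contains at most $r-1$ of the numbers $1,\dots,k$. In both cases $e$ is not monochromatic. \qed

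\subsection{Proof of Theorem~\ref{thm:degree}(a)}

Take arcs as in Section~\ref{sec:arcs} with $d=\delta(\partial\cH)$. Root $T$, and let $n(x)$ be the number of edges of $T_x$. We embed the vertices in depth-first order, and among the children of each vertex we visit one with the largest subtree last (this is the heavy child of Sleator and Tarjan~\cite{ST}).

Let $A(x)$ be the set of proper ancestors $g$ of $x$ such that $x$ is not in the subtree of the last child of $g$. If $g,g'\in A(x)$ and $g'$ is a proper descendant of $g$, then $n(g')\leq n(g)/2$. Hence
\begin{equation}\label{eq:light}
\sum_{g\in A(x)}n(g)\leq 2k .
\end{equation}

Once a vertex $g$ with $n(g)\geq 1$ is embedded, it {\em reserves} every hyperedge that labels more than $d/(8n(g))$ arcs with tail $\varphi(g)$. There are at most $8n(g)$ such hyperedges. Just before $x$ is embedded, let $X(x)$ consist of the hyperedges used so far and those reserved by the vertices of $A(x)$. By~\eqref{eq:light}, $|X(x)|\leq 17k$. We choose the images so that
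\begin{equation}\label{eq:inv}
\ell_{X(x)}(\varphi(x))\leq d/8\qquad\text{for every }x.
\end{equation}
For the root $X(x)$ is empty, so any image will do.

Suppose the next vertex is a child $y$ of $x$, and let $v=\varphi(x)$. We look for an arc $(v,w)$ such that

\smallskip
(i) $w$ is unoccupied,

(ii) $\ell_{X(y)}(w)\leq d/8$, and

(iii) $h(v,w)$ is unused and does not belong to $X(x)$.

\smallskip\noindent
Condition (i) excludes at most $k-1$ arcs. By~\eqref{eq:load}, condition (ii) excludes at most $136kr^2/d$ arcs, which is at most $d/8$ since $d\geq 33r\sqrt k$. An arc violating (iii) has a label of one of three kinds.

${}$\quad --- The label is in $X(x)$. By~\eqref{eq:inv} there are at most $d/8$ such arcs.

${}$\quad --- The label was assigned to an edge at $x$. There are at most $r\Delta\leq d/8$ such arcs.

${}$\quad --- The label was assigned to an edge inside the subtree of an earlier child of $x$. If $x'$ is the upper end of that edge, then $x\in A(x')$, so by (iii) the label is not reserved by $x$. There are at most $n(x)$ such labels, each on at most $d/(8n(x))$ arcs with tail $v$. Again there are at most $d/8$ such arcs.

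In total at most $k-1+d/2<d$ arcs are excluded. We take a remaining arc, set $\varphi(y)=w$, and assign $h(v,w)$ to $xy$. \qed

\subsection{Proof of Theorem~\ref{thm:degree}(b), preparations}

Take arcs with $d=k$, and put
\[
m_0=\frac{k}{100r^2\Delta^2},\qquad D=\frac{m_0}{20\Delta}=\frac{k}{2000r^2\Delta^3}.
\]
Root $T$ at a leaf. Choose $b$ so that $B=T_b$ has at least $m_0$ vertices and is as small as possible, and let $m=|V(B)|$. Then $m\leq 1+(\Delta-1)m_0\leq\Delta m_0$. From $k\geq 10^{11}r^{11}\Delta^{10}$ we get~\eqref{eq:D} and
\begin{equation}\label{eq:par}
20\Delta D\leq m\leq \frac{k}{100r^2\Delta},\qquad mD\geq 10^5kr^7\Delta^5 .
\end{equation}
In particular, $m^2\geq 10^5kr^7\Delta^5$ and $m\geq D\geq 10^5r^7\Delta^5$.

Let $p$ be the parent of $b$, and let $R=T-B$, now rooted at $p$. It has $k+1-m\geq k/2$ vertices. Map $p$ to any vertex $u$ and embed $R$ by a run. This is possible by Lemma~\ref{lem:run}, because at each step at least $m>4D$ arcs from the current tail have unoccupied heads. Let $\varphi$ be this embedding, let $U=\varphi(V(R))$, and let $Y$ be the set of hyperedges it uses. Then
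\begin{equation}\label{eq:Y}
\ell_Y(v)\leq D\qquad\text{for all }v.
\end{equation}

We have $|N(u)\setminus U|\geq m$. For $v\notin U$ put $\mu(v)=|U\setminus N(v)|$, so that
\begin{equation}\label{eq:free}
|N(v)\setminus U|=m-1+\mu(v).
\end{equation}
Split the vertices outside $U$ into
\[
W=\{v\notin U:\mu(v)\leq 3m\}\qquad\text{and}\qquad Z=\{v\notin U:\mu(v)>3m\}.
\]
A vertex of $Z$ sends at least $4m$ arcs to vertices outside $U$, so a run can continue from it. A vertex of $W$ sends arcs to almost all of $U$, so it can take the place of a vertex of $U$. There are two cases, according to the size of $W$.

\subsection{Proof of Theorem~\ref{thm:degree}(b) for $|W|\geq m$}

Start a new run and embed $B$ from $b$ downwards, observing two rules. Choose a head in $Z$ whenever possible. If a vertex is mapped into $W$, call it a {\em stop} and leave its descendants unembedded.

For $b$ there are at least $m-4D>0$ choices. Every later vertex has its parent in $Z$, so for it there are at least $4m-m-4D>2m$ choices. Thus the run does not get stuck, and if $|W|\leq 2m$, then only $b$ can be a stop. Consequently the set $W_1$ of unoccupied vertices of $W$ has at least $m-1$ elements at the end, whatever the size of $W$.

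Let $F$ be the forest formed by the subtrees of the stops, and let $F^\circ$ be its set of unembedded vertices. Then $|F^\circ|\leq m-1$. Two distinct vertices of $F$ are {\em near} if their distance in $F$ is at most $2$. Two distinct vertices $w,w'\in W$ {\em clash} if $|L(w)\cap L(w')|>m/\Delta$. A hyperedge belongs to $L(w')$ for at most $r$ vertices $w'$, so each $w$ clashes with at most $q:=kr\Delta/m$ vertices.

\begin{claim}\label{cl:pack}
There is an injection $\pi:V(F)\to W$ that sends each stop to its image and $F^\circ$ into $W_1$, such that the images of near vertices never clash.
\end{claim}

\begin{proof}
We use the exchange argument of Sauer and Spencer~\cite{SS}. Choose $\pi$ with as few clashing near pairs as possible, and suppose there is one. Different stops lie in different components of $F$, so the pair contains some $y\in F^\circ$. Choose $w\in W_1$ such that

${}$\quad --- $w$ neither equals nor clashes with the image of a vertex near $y$, and

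${}$\quad --- if $w=\pi(y')$, then $\pi(y)$ does not clash with the image of any vertex near $y'$.

\noindent
Each vertex is near at most $\Delta^2$ others. So by~\eqref{eq:par} at most $\Delta^2(q+1)+\Delta^2q<m-1$ vertices are excluded, and $w$ exists. Move $y$ to $w$, and move $y'$, if it exists, to the old image of $y$. Now neither $y$ nor $y'$ is in a clashing near pair, and the other pairs are unchanged. This contradicts the choice of $\pi$.
\end{proof}

Call a vertex of $F$ {\em even} or {\em odd} according to its distance from the stop in its component. Map every even vertex $y$ to $\pi(y)$. The odd vertices are treated one at a time. For each odd $y$ we find a vertex $x\neq p$ of degree at most $2$ in $R$, move $x$ to $\pi(y)$, and map $y$ to the vacated vertex $\varphi(x)$.

Let $w_0=\pi(y)$, and let $w_1,\dots,w_j$ be the images of the neighbors of $y$, where $j\leq\Delta$. No two of $w_0,\dots,w_j$ clash. Let $Y^*$ be the set of all hyperedges that have been used at any time so far. Besides $Y$, it has at most $m$ hyperedges assigned to $pb$ and the edges of $B$, and at most two for each vertex moved earlier. So $|Y^*\setminus Y|\leq 3m$.

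Call $a\in U$ {\em bad for $w_i$} if $a\notin N(w_i)$, or $h(w_i,a)\in Y^*$, or $h(w_i,a)\in L(w_l)$ for some $l\neq i$. By~\eqref{eq:load} and~\eqref{eq:Y}, the number of vertices that are bad for a given $w_i$ is at most
\[
3m+(D+3mr)+\Delta\cdot\frac m\Delta\cdot r\leq 6mr .
\]

Partition $V(R)$ by putting two vertices in the same class when $w_0$ sends arcs with the same label to their images under $\varphi$. A vertex whose image is not in $N(w_0)$ forms a class by itself. By Lemma~\ref{lem:slots}, at least $k/(4r)$ vertices are suitable. Choose a suitable $x$ such that

${}$\quad --- $x\neq p$, and neither $x$ nor any of its neighbors has been moved,

${}$\quad --- $\varphi(x)$ is not bad for any of $w_1,\dots,w_j$, and

${}$\quad --- $\varphi(x')$ is not bad for $w_0$ for any neighbor $x'$ of $x$.

\noindent
This is possible, because by~\eqref{eq:par} the number of excluded vertices is at most
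\[
3m+6\Delta mr+6\Delta mr\leq 13\Delta mr<\frac{k}{4r}.
\]
Move $x$ to $w_0$ and map $y$ to $\varphi(x)$. Assign the hyperedges $h(w_0,\varphi(x'))$ to the edges $xx'$, and the hyperedges $h(w_i,\varphi(x))$, $1\leq i\leq j$, to the edges at $y$. None of them is in $Y^*$. Labels of arcs with different tails are distinct by the definition of bad vertices. If two of the arcs have tail $w_0$, their labels are distinct because $x$ is suitable.

Every edge of $F$ has exactly one odd end. So when all odd vertices have been treated, $T$ is embedded. \qed

\subsection{Proof of Theorem~\ref{thm:degree}(b) for $|W|<m$, the end}

Now $U\cup W$ is too small to hold $T$, and we have to reach $Z$. Suppose that $\cH$ has no Berge $T$.

\begin{claim}\label{cl:exit}
Let $R$ be embedded in $U\cup W$ with $p$ mapped to $u$, using a set $Y'$ of hyperedges. Then neither of the following exists:
\begin{itemize}
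\item[\rm (i)] a hyperedge $e\notin Y'$ containing $u$ and a vertex $z\in Z$, such that all loads of $Y'\cup\{e\}$ are at most $2D$;
\item[\rm (ii)] an unoccupied $w\in W$, a vertex $z\in Z$, and distinct hyperedges $e\supseteq\{u,w\}$ and $e'\supseteq\{w,z\}$ outside $Y'$, such that all loads of $Y'\cup\{e,e'\}$ are at most $2D$.
\end{itemize}
\end{claim}

\begin{proof}
A vertex of $Z$ sends at least $4m-|W|>3m$ arcs into $Z$. During a run that embeds $B$, at most $m$ of these have occupied heads and at most $4D$ are blocked. So once a vertex of $B$ is mapped into $Z$, the run can embed its whole subtree in $Z$. In case (i) we map $b$ to $z$ using $e$, and obtain a Berge $T$.

In case (ii) let $b'$ be a child of $b$ with the largest subtree. This subtree has at least $(m-1)/(\Delta-1)\geq m/\Delta>4D$ vertices. Map $b$ to $w$ and $b'$ to $z$, using $e$ and $e'$. Start a run, and first embed the subtrees of the other children of $b$, anywhere in $\cH$. At each such step at least $|V(T_{b'})|>4D$ arcs from the current tail have unoccupied heads, so the run can proceed. Finally embed $T_{b'}$ in $Z$. Again we obtain a Berge $T$.
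\end{proof}

Call an arc {\em clean} if its label is not in $Y$. Let $W'$ be the set of those $w\notin U$ for which $(u,w)$ is a clean arc. By Claim~\ref{cl:exit}(i) and~\eqref{eq:Y},
\[
W'\subseteq W\qquad\text{and}\qquad |W'|\geq m-D\geq 0.9m .
\]
An {\em exit} is an arc $(w,z)$ with $w\in W'$ and $z\in Z$. No exit is clean. Indeed, a clean exit with $h(w,z)=h(u,w)$ would contradict Claim~\ref{cl:exit}(i), and any other clean exit would contradict Claim~\ref{cl:exit}(ii).

By~\eqref{eq:Y} and~\eqref{eq:free}, each $w\in W'$ sends at least $m-1-D$ clean arcs to vertices outside $U$. All of them end in $W$, and $|W|\leq m-1$. Hence
\begin{equation}\label{eq:dense}
\text{\em each $w\in W'$ sends clean arcs to all but at most $D$ vertices of $W$.}
\end{equation}
Also, $w$ sends at most $m-2$ arcs into $W$, so by~\eqref{eq:free} it is the tail of at least $\mu(w)+1$ exits. With $M=\sum_{w\in W'}\mu(w)$, we see that
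\begin{equation}\label{eq:exits}
\text{\em there are at least $M+0.9m$ exits.}
\end{equation}

We will release the label of one exit by moving a small piece of $R$ into $W'$. For $a\in V(R)$, let $C(a)$ be the set of vertices of $W'$ that send a clean arc to $\varphi(a)$. Call $a$ {\em accessible} if $|C(a)|\geq m/2$. Apply Lemma~\ref{lem:pieces} to $R$ with $t=20kr^2/m$. Call an edge $ax$ of $R$, where $a$ is the parent of $x$, {\em movable} if $Q_x$ exists, $a$ is accessible, and the vertex $x''$ (if there is one) is accessible.

\begin{claim}\label{cl:movable}
The label of some exit is assigned to a movable edge.
\end{claim}

\begin{proof}
Count the pairs $(w,a)\in W'\times V(R)$ with $w\notin C(a)$. Exactly $M$ of them have $\varphi(a)\notin N(w)$. By~\eqref{eq:load}, at most $kr^2$ of them come from arcs that are not clean. An inaccessible vertex lies in at least $0.4m$ such pairs, so there are at most $3(M+kr^2)/m$ inaccessible vertices.

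A vertex has at most $\Delta$ children and at most one grandparent. So the hyperedges assigned to non-movable edges label at most
\[
r^2\left(\frac{2k}{t}+(\Delta+1)\frac{3(M+kr^2)}{m}\right)
\leq \frac m{10}+\frac{5\Delta r^2}{m}\,M+\frac{5\Delta kr^4}{m}\leq M+\frac m5
\]
arcs, where the last step uses~\eqref{eq:par}. Every exit has its label in $Y$, and the claim follows from~\eqref{eq:exits}.
\end{proof}

Fix an exit $(w,z)$ whose label $e'$ is assigned to a movable edge $ax$. Put $e=h(u,w)$ and $Q=Q_x$. By~\eqref{eq:par},
\begin{equation}\label{eq:Q}
r(|V(Q)|+2)\leq 4r\Delta t=\frac{80\Delta kr^3}{m}\leq D .
\end{equation}

\begin{claim}\label{cl:move}
The vertices of $Q$ can be moved into $W'\setminus e$ so that the edges of $R$ meeting $Q$ receive distinct hyperedges outside $Y\cup\{e\}$.
\end{claim}

\begin{proof}
If $Q=R_x$, move $x$ to any $v\in C(a)\setminus e$ and assign $h(v,\varphi(a))$ to $ax$.

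Otherwise $Q=R_x-R_{x''}$. Let $x'$ be the vertex between $x$ and $x''$. Choose a pair $(v,v')\in C(a)\times C(x'')$ such that $(v,v')$ is a clean arc and
\[
v,v'\notin e,\qquad v'\notin h(v,\varphi(a)),\qquad v\notin h(v',\varphi(x'')).
\]
There are at least $m^2/4$ pairs, and by~\eqref{eq:dense} at most $m(D+4r)<m^2/4$ are excluded. Move $x$ to $v$ and $x'$ to $v'$. Assign $h(v,\varphi(a))$, $h(v,v')$ and $h(v',\varphi(x''))$ to $ax$, $xx'$ and $x'x''$. The choice of the pair makes these three hyperedges distinct from each other and from $e$.

Move the other vertices of $Q$ from the top down. Each has all its neighbors in $Q$, and when its turn comes, its parent is the only neighbor already moved. Send it along a clean arc from the image of its parent to a vertex of $W'$ that lies neither in $e$ nor in any hyperedge assigned so far in this proof. By~\eqref{eq:dense} and~\eqref{eq:Q}, there are at least $0.9m-2D>0$ choices. The chosen vertex is unoccupied, since every earlier image lies in one of those hyperedges. The label of the chosen arc contains this vertex, so it differs from $e$ and from those hyperedges.
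\end{proof}

Since $p\notin V(Q)$, Claim~\ref{cl:move} gives an embedding of $R$ in $U\cup W$ with $p$ still mapped to $u$. Let $Y'$ be its set of hyperedges. The vertex $w$ is unoccupied because $w\in e$. We have $e\notin Y'$, and also $e'\notin Y'$ because $ax$ has received a new hyperedge. Moreover $e\neq e'$, as $e'\in Y$ and $e\notin Y$. Finally, $Y'\cup\{e,e'\}$ has at most $|V(Q)|+2$ hyperedges outside $Y$, so all its loads are at most $2D$ by~\eqref{eq:load}, \eqref{eq:Y} and~\eqref{eq:Q}. This contradicts Claim~\ref{cl:exit}(ii), and Theorem~\ref{thm:degree} is proved. \qed

\end{document}
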